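# Generic eigenspaces of conformally covariant operators are irreducible

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the generic multiplicities of the non-zero eigenvalues of every elliptic, formally self-adjoint, conformally covariant operator, in every conformal class on a closed connected manifold of dimension at least two. Each generic eigenspace is an irreducible module over the algebra of bundle endomorphisms that commute with the operator. No non-rigidity or unique continuation hypothesis is needed, and the result holds equivariantly for finite group actions. In particular, non-zero Dirac eigenvalues are generically simple in all dimensions, over the quaternions when $n\equiv2,3,4 \pmod 8$.

## 1. Introduction

Throughout, $M$ is a closed connected manifold of dimension $n\ge2$. *Generic* means belonging to a residual set in the $C^\infty$ topology.

As in [C], a *conformally covariant operator* assigns to each metric $g$ a differential operator $P_g$ on a bundle $E_g$, with coefficients continuous in $g$, such that
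$$P_{e^fg}=\kappa^{-1}e^{-bf/2}P_g\,e^{af/2}\kappa. \tag{1}$$
Here $a\ne b$ are constants and $\kappa:E_{e^fg}\to E_g$ is a bundle isometry. We always assume that $P_g$ is elliptic, formally self-adjoint and of positive order.

### 1.1. Previous results

Generic simplicity for scalar operators goes back to Albert [A], Uhlenbeck [U] and Bleecker–Wilson [BW]. The best results I know for the present problem are the following.

* Canzani [C] proved that the non-zero eigenvalues of $P_g$ are generically simple in a conformal class, provided there are no *rigid* eigenspaces. An eigenspace is rigid if it has dimension at least two and all its unit elements have the same pointwise norm. The proviso holds for scalar operators, and she conjectured that it always holds for a dense set of metrics. Assuming unique continuation instead, she bounded the generic multiplicity by the rank of the bundle.
* Dahl [D1] proved generic quaternionic simplicity for the Dirac operator in dimension three; see also Hermann [He] for dimensions two and three. In higher dimensions, Dahl [D2] constructed particular metrics for which a finite part of the spectrum is simple.
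* Morozov and Shelukhin [MS] treated *scalar* operators with a finite symmetry group. For generic invariant potentials or conformal factors they proved irreducibility of eigenspaces, assuming strong unique continuation and a "polynomial Wendl condition". These hypotheses hold in order two, but they show that the second fails for the bi-Laplacian. They leave vector bundles and the Dirac operator to future work.

Brito and Marrocos [BM] study connection Laplacians under variations of the connection. Those perturbations are matrix-valued, whereas only scalar ones are available here.

### 1.2. New results

Fix a smooth positive density on $M$ and a real vector bundle $E$ of rank $N$ with a fibre metric. Hermitian bundles are regarded as real bundles. Let $P$ be an elliptic, formally self-adjoint differential operator of order $m\geq1$ on $E$. Its algebra of *symmetries* is
$$\mathcal A=\{T\in C^\infty(\operatorname{End}_{\mathbb R}E):TP=PT\}.$$
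Evaluation at any point is injective on $\mathcal A$ (Lemma 2.1), so $\mathcal A$ is finite-dimensional.

Let $\Gamma$ be a finite group, possibly trivial. Suppose that it acts on $E$ by fibrewise linear isometries covering a smooth density-preserving action on $M$, and that it commutes with $P$. The action need not be free or effective. Let $C^\infty_\Gamma$ be the space of smooth real invariant functions. Let $\mathcal A_\Gamma$ be the algebra of operators spanned by the $T\gamma$, with $T\in\mathcal A$ and $\gamma\in\Gamma$.

**Theorem 1.**

(a) *For generic $h\in C^\infty_\Gamma$, every eigenspace of the problem $Pu=\lambda e^hu$ with $\lambda\neq0$ is an irreducible $\mathcal A_\Gamma$-module.*

(b) *For generic $f\in C^\infty_\Gamma$, every eigenspace of $P+f$ is an irreducible $\mathcal A_\Gamma$-module.*

*In both cases, every irreducible $\mathcal A_\Gamma$-module occurs infinitely often.*

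For a conformally covariant operator, we assume that $\Gamma$ acts as above on $E_g$ for every invariant metric $g$, compatibly with $\kappa$. By (1), the algebra $\mathcal A_\Gamma$ of $P_g$ depends only on the conformal class.

**Theorem 2.** *Fix any conformal class containing a $\Gamma$-invariant metric. For a generic invariant metric $g$ in this class, every eigenspace of $P_g$ with non-zero eigenvalue is an irreducible $\mathcal A_\Gamma$-module, and every irreducible module occurs infinitely often. The same holds for a generic metric in the space of all invariant metrics.*

Eigenspaces are $\mathcal A_\Gamma$-modules for every invariant metric, so no further splitting is possible within a conformal class. The eigenvalue zero must be excluded, because $\dim\ker P_g$ is conformally invariant. The condition $n\ge2$ is also necessary (Section 6).

In the next three corollaries $\Gamma$ is trivial. We call a conformally covariant operator *natural* if:

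* $E_g$ is associated with an orthogonal or unitary representation $\mathbb V$ of $\mathrm{SO}(n)$ or $\mathrm{Spin}(n)$, and $\kappa$ is given by rescaling frames;
* $P_g$ is defined on all oriented, respectively spin, Riemannian $n$-manifolds, compatibly with local isometries preserving that structure;
* its principal symbol in orthonormal frames is one fixed polynomial.

**Corollary 3.** *Let $P_g$ be natural, with $\mathbb V$ irreducible. The following hold for a generic metric in any conformal class.*

(a) *If $\mathbb V$ is real and absolutely irreducible, all non-zero eigenvalues are simple.*

(b) *If $\mathbb V$ and $P_g$ are complex, all non-zero eigenvalues have complex multiplicity one, unless $P_g$ has an antilinear symmetry $J$ with $J^2=-1$. In that case they all have complex multiplicity two.*

Part (a) covers, for example, Branson's elliptic operators on $k$-forms with $2k\ne n$.

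**Corollary 4.** *Let $M$ be spin. For a generic metric in any conformal class, every non-zero eigenvalue of the Dirac operator has complex multiplicity two if $n\equiv2,3,4\pmod 8$, and one otherwise. The same holds for the Rarita–Schwinger operator when $n\ge3$.*

**Corollary 5.** *For a conformally covariant operator over $\mathbb F=\mathbb R$ or $\mathbb C$ and a fixed conformal class, the following are equivalent.*

1. *For a dense set of metrics in the class, no non-zero eigenvalue has a rigid eigenspace.*
2. *The non-zero eigenvalues are generically simple over $\mathbb F$.*
3. *All irreducible $\mathcal A$-modules have dimension one over $\mathbb F$.*

*For the non-zero Dirac eigenvalues, Canzani's conjecture holds exactly when $n\not\equiv 2,3,4\pmod 8$.*

**Corollary 6.** *For real scalar operators of any positive order, the generic eigenspaces in Theorems 1 and 2 are irreducible real representations of $\Gamma$.*

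For $n\ge2$, Corollary 6 removes both hypotheses from the general theorems of [MS] on potentials and on conformally covariant operators. It covers the Paneitz and GJMS operators. It does not cover their theorem on the Laplace–Beltrami operator in dimension at least three, since that operator is not conformally covariant.

### 1.3. Method

Rigidity says that an eigenvalue does not split to first order. We use all orders of the Rayleigh–Schrödinger series, evaluated on rapidly oscillating potentials. Each coefficient is a sum over orderings of the potentials, and an iterated residue isolates one ordering and its reverse. It follows that unit elements $u,v$ of an unsplittable eigenspace satisfy $|Bu|=|Bv|$ for every $B$ in the algebra generated by $P$ and the functions. We then show that $Bu\mapsto Bv$ comes from a global symmetry.

The map $Bu\mapsto Bv$ is borrowed from the uniqueness proof for the GNS construction. Iterated residues are a standard tool for hyperplane arrangements [S]. Singularities of Green's functions are used in genericity arguments in [He]. The principle that quadratic relations between solutions are generically trivial appears, with a different proof, in [W] and [MS].

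## 2. The algebra generated by the operator

The fibre product $(\cdot,\cdot)$ and the $L^2$ product $\langle\cdot,\cdot\rangle$ are extended **bilinearly** to $E\otimes_{\mathbb R}\mathbb C$. The formal transpose of $B$ is $B^\top$. In a chart with an orthonormal frame of $E$, write
$$P=\sum_{|\alpha|\le m}P_\alpha(x)\partial^\alpha,\qquad p(x,\xi)=\sum_{|\alpha|=m}P_\alpha(x)\xi^\alpha,\qquad\sigma(x,\xi)=p(x,i\xi).$$
Then $p^\top=(-1)^mp$, and $\sigma$ is Hermitian for real $\xi$.

Let $\mathcal D$ be the real algebra generated by $P$ and all smooth real functions, invariant or not. It is closed under transposition. Iterated commutators of $P$ with cut-off coordinate functions give elements of $\mathcal D$ whose top-order parts near a given point are $(\partial_\xi^\beta p)(x,\partial)$.

For $O\subset M$ open, let $\mathcal A(O)$ be the algebra of symmetries of $P|_O$. Its elements commute with $\mathcal D$. Adding a real function to $P$ changes neither $\mathcal D$ nor $\mathcal A(O)$.

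**Lemma 2.1.**

(a) *For a point $x$ in a chart, there are first-order operators $X_1,\dots,X_n\in\mathcal D$ whose top-order parts at $x$ are $\partial_1,\dots,\partial_n$.*

(b) *If $O$ is connected, an element of $\mathcal A(O)$ is determined by its value at one point.*

*Proof.* (a) Let $\mathcal S\subset\operatorname{End}E_x$ be the unital algebra generated by the $P_\alpha(x)$ with $|\alpha|=m$. It is closed under transposition, so it is a product of matrix algebras over $\mathbb R,\mathbb C,\mathbb H$ with their standard involutions. Hence it is spanned by its orthogonal elements, and its symmetric central elements are the real combinations of its minimal central projections $z_i$.

Let $\mathcal L$ be the space of top-order parts at $x$ of operators of order at most one in $\mathcal D$, viewed as linear functions of $\xi$. It is an $\mathcal S$-bimodule containing $p_\beta=\partial_\xi^\beta p(x,\cdot)$ for $|\beta|=m-1$. For fixed $\eta$, it therefore contains
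$$\xi\longmapsto\sum_{|\beta|=m-1}\big(p_\beta(\eta)^\top p_\beta(\xi)+p_\beta(\xi)^\top p_\beta(\eta)\big).$$
Average this under conjugation by the orthogonal group of $\mathcal S$. The result lies in $\mathcal L$ and equals $\sum_i g_i(\xi,\eta)z_i$, where the $g_i$ are real symmetric bilinear forms. Taking traces gives
$$g_i(\xi,\xi)\operatorname{tr}z_i=2\sum_\beta\|p_\beta(\xi)z_i\|_{HS}^2.$$
This is positive for $\xi\ne0$, because the invertible matrix $p(x,\xi)$ is a linear combination of the $p_\beta(\xi)$ by Euler's identity. Multiplying by $z_i$ and choosing $\eta$ suitably, we get $\xi_jz_i\in\mathcal L$. Now sum over $i$.

(b) Write $X_j=\sum_lc_{jl}\partial_l+c_j$. For $T\in\mathcal A(O)$, the equation $[X_j,T]=0$ gives $\sum_lc_{jl}\partial_lT=[T,c_j]$. The block matrix $(c_{jl})$ is invertible near $x$, so $|dT|\le C|T|$ there. By Grönwall's inequality, the zero set of $T$ is open as well as closed. ∎

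For a smooth section $u$, put
$$E_u(x)=\{(Bu)(x):B\in\mathcal D\}\subset E_x.$$
Suppose that $|Bu|=|Bv|$ pointwise for all $B\in\mathcal D$. Then $\dim E_u(x)=\dim E_v(x)$, and we can define $T_{u,v}(x)\in\operatorname{End}E_x$ by
$$T_{u,v}(x)\,(Bu)(x)=(Bv)(x),\qquad T_{u,v}(x)=0\ \text{ on }E_u(x)^\perp.$$

**Lemma 2.2.** *If $\dim E_u(x)$ is constant on an open set $O$, then $T_{u,v}|_O\in\mathcal A(O)$.*

*Proof.* Locally $E_u$ has a frame $B_1u,\dots,B_ru$. So $E_u$ is a smooth subbundle, $T=T_{u,v}$ is smooth, and every section of $E_u$ is locally of the form $Bu$. Hence $P$ preserves sections of $E_u$, and $TPBu=PBv=PTBu$. By formal self-adjointness $P$ also preserves sections of $E_u^\perp$, on which both $TP$ and $PT$ vanish. ∎

## 3. Oscillating potentials

Let $L$ be the sum of $P$ and a smooth real function. Let $\Pi$ be the orthogonal projection onto $\ker L$. Let $G$ be the inverse of $L$ on $(\ker L)^\perp$, extended by zero. Then $G=G^\top$ is a classical pseudodifferential operator of order $-m$ with principal symbol $\sigma^{-1}$, and $GL=1-\Pi$.

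A number or section depending on $\tau\to+\infty$ is *negligible* if it is $O(\tau^{-s})$ for every $s$, in every $C^r$ norm. We write $\equiv$ for equality modulo negligible terms.

Let $O$ be a ball that is relatively compact in a chart. A *test family in $O$* consists of functions
$$f_j=a_j(x)e^{i\tau x\cdot\xi_j},\qquad 0\le j\le k,\quad k\ge2,\quad a_j\in C_c^\infty(O;\mathbb C),\quad \xi_j\in\mathbb R^n.$$
We require that $\sum_j\xi_j=0$, and that $\xi_S:=\sum_{j\in S}\xi_j\ne0$ for every non-empty proper subset $S\subset\{0,\dots,k\}$.

For an ordering $\pi=(\pi_0,\dots,\pi_l)$ of a non-empty subset $S$, put
$$K_\pi=f_{\pi_l}Gf_{\pi_{l-1}}\cdots Gf_{\pi_0}.$$
Let $\mathcal C_S$ be the sum of the $K_\pi$ over all orderings of $S$, and let $\mathcal C=\mathcal C_{\{0,\dots,k\}}$. Transposition reverses orderings, so $\mathcal C^\top=\mathcal C$.

**Proposition 3.1.** *Let $\phi,\psi$ be smooth real sections over $O$. Suppose that $\langle\mathcal C\phi,\phi\rangle\equiv\langle\mathcal C\psi,\psi\rangle$ for every test family in $O$. Then $|B\phi|=|B\psi|$ on $O$ for every $B\in\mathcal D$.*

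*Proof.* Put $\omega(K)=\langle K\phi,\phi\rangle-\langle K\psi,\psi\rangle$, so that $\omega(K^\top)=\omega(K)$.

**Step 1: expansion.** Write
$$e^{-i\tau x\cdot\eta}Le^{i\tau x\cdot\eta}=\sum_{l=0}^m\tau^{m-l}L_l(\eta),\qquad L_0=\sigma(x,\eta),\quad L_m=L.$$
For $\eta\ne0$, define differential operators $Q_j(\eta)$ by
$$Q_0=\sigma^{-1},\qquad\sum_{l=0}^{\min(j,m)}L_lQ_{j-l}=0\quad(j\ge1). \tag{2}$$
The coefficients of $Q_j$ are homogeneous of degree $-m-j$ in $\eta$. They are polynomials in $\eta$ divided by a power of $\det\sigma(x,\eta)$.

For a smooth section $w$ compactly supported in $O$,
$$G(e^{i\tau x\cdot\eta}w)\sim e^{i\tau x\cdot\eta}\sum_{j\ge0}\tau^{-m-j}Q_j(\eta)w. \tag{3}$$
This means that a long enough partial sum has error $O(\tau^{-s})$ in $C^r(M)$, for any given $r$ and $s$. To prove (3), apply $L$ to the sum over $j<J$. By (2) the result is $e^{i\tau x\cdot\eta}(w+O(\tau^{-J}))$. Then apply $G$, and note that $\Pi$ of the partial sum is negligible by integration by parts.

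For an ordering $\pi$ of $\{0,\dots,k\}$, its *cuts* are the sets $S_i^\pi=\{\pi_0,\dots,\pi_{i-1}\}$, $1\le i\le k$. Fix $a_1,\dots,a_k$. For $\mathbf j=(j_1,\dots,j_k)$, integrate by parts to remove all derivatives from $a_0$:
$$\omega\big(a_{\pi_k}Q_{j_k}(\zeta_k)a_{\pi_{k-1}}\cdots a_{\pi_1}Q_{j_1}(\zeta_1)a_{\pi_0}\big)=\int a_0(x)R^\pi_{\mathbf j}(x;\zeta_1,\dots,\zeta_k)\,dx. \tag{4}$$
The function $R_{\mathbf j}^\pi$ is a polynomial in the $\zeta_i$, with smooth coefficients, divided by a power of $\prod_i\det\sigma(x,\zeta_i)$. It is homogeneous of degree $-m-j_i$ in $\zeta_i$.

By repeated use of (3), the coefficient of $\tau^{-km-J}$ in $\omega(K_\pi)$ is $\int a_0F_J^\pi\,dx$, where
$$F_J^\pi=\sum_{|\mathbf j|=J}R^\pi_{\mathbf j}(x;\xi_{S_1^\pi},\dots,\xi_{S_k^\pi}).$$
Let $\mathrm{id}=(0,\dots,k)$ and $\mathrm{rev}=(k,\dots,0)$. Since $a_0$ is arbitrary, the hypothesis and the identity $K_{\rm rev}=K_{\rm id}^\top$ give
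$$\sum_\pi F_J^\pi=0,\qquad F_J^{\rm rev}=F_J^{\rm id}. \tag{5}$$
For each $x$, these are identities of rational functions in the independent variables $\eta_i=\xi_0+\dots+\xi_{i-1}$, $1\le i\le k$.

**Step 2: isolating an ordering.** Fix $x$, and restrict to $\eta_i=(s_i,t_i,0,\dots,0)$. This uses $n\ge2$. We omit the zero coordinates from now on. By ellipticity,
$$\det\sigma(x,(s,t))=c\prod_\rho(t-\rho s),$$
where $c\ne0$ and the roots $\rho$ are non-real.

For $S\subset\{0,\dots,k\}$, let $\partial S$ be the set of $i\in\{1,\dots,k\}$ such that exactly one of $i-1$ and $i$ lies in $S$. Then $\xi_S=\sum_{i\in\partial S}\epsilon_i\eta_i$, with signs $\epsilon_i$ depending on $S$.

Choose roots $\rho_1,\dots,\rho_k$ with $\rho_{k-1}\ne\rho_k$, and put $t_i=\rho_is_i+z_i$. The linear factors of $\det\sigma(x,\xi_S)$ become
$$\ell_S(z)+\sum_{i\in\partial S}\epsilon_i(\rho_i-\rho)s_i,\qquad \ell_S(z)=\sum_{i\in\partial S}\epsilon_iz_i.$$
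Call $S$ *singular* if the $\rho_i$ with $i\in\partial S$ are all equal. Take $s\in(0,\infty)^k$ outside a suitable finite union of hyperplanes. Then a factor can vanish at $z=0$ only if $S$ is singular. So for any monomial $t^{\mathbf d}$, near $z=0$,
$$t^{\mathbf d}F_J^\pi=\frac{\text{a holomorphic function}}{\text{a product of powers of the }\ell_S,\ S\text{ a singular cut of }\pi}.$$
Integrate this against $dz_1\cdots dz_k$ over the torus $|z_i|=3^i\varepsilon$, with $\varepsilon$ small. No $\ell_S$ in the denominator vanishes on the torus, because its term of largest index dominates.

*Claim. The integral is zero unless $\pi$ is $\mathrm{id}$ or $\mathrm{rev}$.*

Suppose first that, for some $j\in\{1,\dots,k\}$, fewer than $j$ singular cuts of $\pi$ satisfy $\partial S\subset\{1,\dots,j\}$. Fix $z_{j+1},\dots,z_k$ on their circles. The forms $\ell_S$ with $\partial S\not\subset\{1,\dots,j\}$ have no zeros on the closed polydisc in $z_1,\dots,z_j$, so we absorb them into the numerator. The remaining forms all vanish on some non-zero $v\in\mathbb C^j$, and so $\partial_v$ annihilates the denominator.

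The numerator is a uniform limit of polynomials, and every polynomial is $\partial_v$ of another polynomial. Hence the integrand is a uniform limit of $\partial_v$-derivatives of functions holomorphic near the $j$-dimensional torus. Its integral is therefore zero.

Now suppose that the integral is non-zero. The case $j=k$ shows that all cuts of $\pi$ are singular. For $j<k$, the condition $\partial S\subset\{1,\dots,j\}$ says that $S$ does not split the set $\{j,\dots,k\}$. At least $k-j$ of the $k$ cuts split this set, with equality only if its elements occupy consecutive positions. Hence
$$\{j,\dots,k\}\text{ occupies consecutive positions in }\pi\text{, for every }j. \tag{6}$$

Let $S$ be the set of elements preceding $k-1$ in $\pi$, and let $S'=S\cup\{k-1\}$. Both are singular, since each is a cut or has empty boundary. The symmetric difference of $\partial S$ and $\partial S'$ is $\{k-1,k\}$. Since $\rho_{k-1}\ne\rho_k$, one of these two boundaries contains $k-1$ and the other contains $k$. They carry different roots, so they are disjoint.

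Thus $\partial S$ is $\{k-1\}$ or $\{k\}$. As $k-1\notin S$, either $S=\{0,\dots,k-2\}$ or $S=\{k\}$. So $\pi$ ends with $k-1,k$ or begins with $k,k-1$. Together with (6), this proves the claim.

By (5) and the claim, the integral of $t^{\mathbf d}F_J^{\rm id}$ is also zero. This function has poles only along the hyperplanes $t_i=\rho s_i$, so we can add these residues to form contour integrals.

Choose positively oriented, complex conjugate circles $\Lambda_+$ and $\Lambda_-$ in the upper and lower half-planes, enclosing the respective roots for all $x\in O$. Put $\Lambda_i=\Lambda_++\Lambda_-$ for $i\le k-2$, and $(\Lambda_{k-1},\Lambda_k)=(\Lambda_\mp,\Lambda_\pm)$. Sum over the roots $\rho_i$ inside $\Lambda_i$, and replace $t_i$ by $s_it_i$. Homogeneity gives
$$\sum_{|\mathbf j|=J}\ \prod_is_i^{d_i+1-m-j_i}\oint_{\Lambda_1}\!\!\cdots\oint_{\Lambda_k}t^{\mathbf d}R^{\rm id}_{\mathbf j}\big(x;(1,t_1),\dots,(1,t_k)\big)\,dt=0.$$
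This holds for an open set of $s$, and the monomials in $s$ are distinct. Hence each integral vanishes separately, for all $\mathbf j$, $\mathbf d$ and $x$.

Take $d_i=m+j_i-1$ and $j_{k-1}=j_k=0$. Since $t^{m+j}Q_j(1,t)=Q_j(1/t,1)$, the residue at infinity gives
$$\frac1{2\pi i}\oint_{\Lambda_++\Lambda_-}t^{m+j-1}Q_j(1,t)\,dt=Q_j(0,1)=:q_j.$$
Define smooth matrix functions
$$Z_\pm(x)=\frac1{2\pi i}\oint_{\Lambda_\pm}t^{m-1}\sigma(x,(1,t))^{-1}dt,\qquad H=Z_+Z_-+Z_-Z_+.$$
Integrate the vanishing contour integrals against $a_0$, use (4), and add the two choices of sign. This gives
$$\omega\big(a_ka_{k-1}H\,a_{k-2}\,q_{j_{k-2}}a_{k-3}\cdots q_{j_1}a_0\big)=0. \tag{7}$$
For $k=2$ this reads $\omega(a_2a_1Ha_0)=0$.

The matrix $Z_-$ is the Hermitian adjoint of $Z_+$, and $Z_++Z_-=q_0$ is invertible. Therefore $H$ is positive definite.

**Step 3: generating $\mathcal D$.** Let $\mathcal B$ be the complex algebra of differential operators on $O$ generated by the smooth functions and the $q_j$. By (7) and locality,
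$$\omega(aHB)=0\qquad\text{for all }a\in C_c^\infty(O),\ B\in\mathcal B.$$
By the Cayley–Hamilton theorem, $\mathcal B$ contains the inverse of each invertible matrix function in $\mathcal B$. So it contains $L_0(0,1)=q_0^{-1}$. Solving (2) successively for $L_1(0,1),\dots,L_m(0,1)$ shows that it contains $L$. Thus it contains $\mathcal D|_O$, and in particular the $P_\alpha$ with $|\alpha|=m$.

By Cayley–Hamilton again, $\sigma(x,(1,t))^{-1}$ is a finite sum of words in these $P_\alpha$, with scalar coefficients that are smooth on $O\times\Lambda_\pm$. Hence $Z_\pm$, $H$ and $H^{-1}$ lie in $\mathcal B$. It follows that $\omega(aB)=0$ for all $B\in\mathcal B$.

Apply this to $B^\top\chi B$, where $B\in\mathcal D$, $\chi\in C_c^\infty(O)$, and $a=1$ near $\operatorname{supp}\chi$. We obtain $\int\chi\,(|B\phi|^2-|B\psi|^2)=0$ for every $\chi$. ∎

## 4. Stable eigenspaces are irreducible

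We consider families $(A_z)$ of elliptic operators of order $m$, each self-adjoint for some $L^2$ product. We assume that they depend continuously on $z$ as maps $H^m\to L^2$, after local identifications of the bundles. If the endpoints of a bounded interval are not eigenvalues of $A_{z_0}$, the total multiplicity in that interval is constant for $z$ near $z_0$ [K, IV.3].

Call an eigenvalue of $A_{z_0}$ *stable* if it does not split: in some small interval around it, $A_z$ has exactly one distinct eigenvalue for all $z$ near $z_0$.

**Theorem 4.1.** *Let $L$ be the sum of $P$ and a function in $C^\infty_\Gamma$. If $0$ is a stable eigenvalue of $L$ in the family $(L+f)_{f\in C_\Gamma^\infty}$, then $V=\ker L$ is an irreducible $\mathcal A_\Gamma$-module.*

*Proof.* It suffices to prove the following statement for all $E,P,\Gamma,L$ satisfying the hypothesis:
$$\text{if }u,v\in V\text{ are non-zero and }\Gamma\text{-invariant, then }v\in\mathcal Au. \tag{8}$$
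To see this, let $\Gamma$ act on sections of $E^{\oplus\Gamma}$ by $(\gamma w)_{\gamma'}=\gamma w_{\gamma^{-1}\gamma'}$. Zero is a stable eigenvalue of $L^{\oplus\Gamma}$, whose symmetries are the matrices over $\mathcal A$. For arbitrary non-zero $u,v\in V$, the sections $(\gamma u)_\gamma$ and $(\gamma v)_\gamma$ are invariant. So (8) gives $v=\sum_\gamma T_{1,\gamma}\gamma u\in\mathcal A_\Gamma u$, which is irreducibility.

Choose a small convex open neighbourhood $\mathcal U$ of $0$ in $C_\Gamma^\infty$. For $f\in\mathcal U$, let $\mu(f)$ be the unique eigenvalue of $L+f$ near zero, with eigenspace $V_f$ and Riesz projection $\Pi_f$. For non-zero invariant $u\in V$, put
$$u_f=\Pi_f(\Pi\Pi_f|_V)^{-1}u\in V_f.$$
This section is invariant, and $\Pi u_f=u$. The resolvent formula for $\Pi_f$ applies on every Sobolev space. It shows that $\mu(f)$ and $u_f$ are continuous in $f$, and real-analytic on finite-dimensional affine slices of $\mathcal U$, in every $C^r$ norm.

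For any $f\in\mathcal U$, the operator $L+f-\mu(f)$ also satisfies the hypothesis. We may therefore change the base point.

**Step 1: the perturbation series.** Let $\Gamma_0$ be the subgroup acting trivially on $M$, and put $\Sigma=|\Gamma_0|^{-1}\sum_{\gamma\in\Gamma}\gamma$. Call a ball $O$ as in Section 3 *admissible* if $\gamma O\cap O=\emptyset$ for all $\gamma\notin\Gamma_0$. Since $\Gamma$ acts by isometries of some metric on the connected manifold $M$, the union of the admissible balls is dense.

Take a test family in an admissible ball, and let $F_j$ be the invariant extension of $f_j$ supported in $\Gamma O$. For $S\subset\{0,\dots,k\}$, let $u_S$ and $\mu_S$ be the mixed derivatives of $u_f$ and $\mu(f)$ at $f=0$ in the directions $F_j$, $j\in S$. These derivatives are extended complex multilinearly.

Differentiating $(L+f-\mu(f))u_f=0$ and $\Pi u_f=u$ gives, for $S\ne\emptyset$,
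$$\mu_Su=\Pi\sum_{j\in S}F_ju_{S\setminus j},\qquad u_S=-G\sum_{j\in S}F_ju_{S\setminus j}+\sum_{\emptyset\ne S'\subsetneq S}\mu_{S'}Gu_{S\setminus S'}.$$
In particular, all these quantities grow at most polynomially in $\tau$ in each $C^r$ norm.

Let $S$ be non-empty and proper. By (3), both $\mathcal C_Su$ and $G\mathcal C_Su$ are $e^{i\tau x\cdot\xi_S}$ times an asymptotic series supported in a compact subset of $O$. Since $\xi_S\ne0$, we have $\Pi\mathcal C_Su\equiv0$. We also have $F_jG\mathcal C_Su\equiv f_jG\mathcal C_Su$. Starting from $F_ju=\Sigma(f_ju)$, induction on $|S|$ now gives
$$\mu_Su\equiv(-1)^{|S|-1}\Sigma\Pi\mathcal C_Su,\qquad u_S\equiv(-1)^{|S|}\Sigma G\mathcal C_Su \tag{9}$$
for every non-empty $S$, including the full set. For non-empty proper $S$, the number $\mu_S$ is negligible, and $u_S$ is negligible near every point outside $\Gamma O$.

**Step 2: equal norms.** Suppose $\|u\|=1$. Pairing the first formula in (9) with $u$ gives
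$$\mu_{\{0,\dots,k\}}\equiv(-1)^k[\Gamma:\Gamma_0]\,\langle\mathcal Cu,u\rangle.$$
The left side does not depend on $u$. Apply Proposition 3.1 on each admissible ball, extend by continuity, and change the base point. We obtain
$$|Bw|=|Bw'|\ \text{ on }M\quad\text{for all }B\in\mathcal D,\ f\in\mathcal U,\text{ and invariant unit }w,w'\in V_f. \tag{10}$$

Thus $r_f(x)=\dim E_w(x)$ is the same for all non-zero invariant $w\in V_f$. Put
$$r(x)=\max_{f\in\mathcal U}r_f(x),\qquad\mathcal U_x=\{f\in\mathcal U:r_f(x)=r(x)\}.$$
The rank $r_f(x)$ is detected by Gram determinants of vectors $(B_iu_f)(x)$. These determinants are continuous in $(f,x)$ and analytic along segments in $\mathcal U$. Hence $r_f(x)$ and $r(x)$ are lower semicontinuous, and $\mathcal U_x$ is open and dense in $\mathcal U$.

**Step 3: if $f\in\mathcal U_{x_0}$, then $r_f(y)\le r(x_0)$ for $y$ near $x_0$.** We may take $f=0$. Choose coordinates centred at $x_0$. If the assertion fails, there are points $y_\nu\to0$, $y_\nu\neq0$, and unit vectors
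$$e_\nu\in E_u(y_\nu)\cap E_u(0)^\perp.$$
After passing to a subsequence, $y_\nu/|y_\nu|\to\theta$ and $e_\nu\to e\perp E_u(0)$. Elements of $\Gamma_0$ commute with $\mathcal D$ and fix $u$. So they fix each $e_\nu$, and hence $e$.

For $B\in\mathcal D$, put
$$\phi_B=G\,\Sigma\, B^\top(e\delta_0).$$
This distribution is smooth outside the orbit $\Gamma x_0$. We first show that the bilinear forms
$$\mathfrak b_\nu(C,B)=\big(e_\nu,(C\phi_B)(y_\nu)\big)$$
on $\mathcal D\times\mathcal D$ have rank at most $2N$.

Suppose that $(Bu)(0)=0$. Choose $B_1,\dots,B_l$, with $l=r(x_0)$, so that the $(B_iu)(0)$ form a basis of $E_u(0)$. By the definition of $r(x_0)$,
$$(B_1u_f)(0)\wedge\dots\wedge(B_lu_f)(0)\wedge(Bu_f)(0)=0\qquad\text{for all }f\in\mathcal U.$$
Take a test family in an admissible ball that misses $\Gamma x_0$, and differentiate this identity at $f=0$ in the directions $F_0,\dots,F_k$. By Step 1, every term involving $u_S$ with $S$ non-empty and proper is negligible. Every term containing the undifferentiated factor $(Bu)(0)$ is zero. The remaining term shows that $(e,(Bu_{\{0,\dots,k\}})(0))\equiv0$.

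By (9), this says $\langle\mathcal Cu,\phi_B\rangle\equiv0$. Proposition 3.1, applied to $u+\phi_B$ and $u-\phi_B$, gives $(Cu,C\phi_B)=0$ on the ball for every $C\in\mathcal D$. By continuity and polarization,
$$(C'u,C\phi_B)+(Cu,C'\phi_B)=0\quad\text{on }M\setminus\Gamma x_0,\qquad C,C'\in\mathcal D.$$
Choose $C'$ with $(C'u)(y_\nu)=e_\nu$. We find that $\mathfrak b_\nu(C,B)=0$ whenever $(Cu)(y_\nu)=0$ and $(Bu)(0)=0$. Each of these conditions has codimension at most $N$, which proves the rank bound.

We now show that the singularity of $G$ contradicts this bound. Write $p(\xi)=p(0,\xi)$. The group $\overline\Gamma=\Gamma_{x_0}/\Gamma_0$, where $\Gamma_{x_0}$ is the stabilizer, acts faithfully on $T_{x_0}M$. We write $\gamma^\top$ for the transposed action on covectors. Choose a real covector $\zeta\neq0$ fixed by no non-trivial element of $\overline\Gamma$. Choose $A\in\mathcal D$ of order zero with $A(0)=p(\zeta)$. For a scalar polynomial $b$, put
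$$\Psi_b(\xi)=\sum_{\gamma\in\overline\Gamma}b(\gamma^\top\xi)\,\psi_\gamma(\xi),\qquad \psi_\gamma(\xi)=\big(e,p(\zeta)p(\xi)^{-1}\gamma e\big).$$

For $b$ real and homogeneous of degree at least $m$, let $h_b$ be the inverse Fourier transform of $\Psi_b(i\xi)$. It is homogeneous of degree $m-n-\deg b$. Away from the origin it is a component of a solution of the constant-coefficient elliptic system $p(\partial)w=0$. It is therefore real-analytic there.

We use two standard facts about distributions that, near $0$, are inverse Fourier transforms of classical symbols (see [Hö, §§18.1–18.2]):

* A classical pseudodifferential operator preserves this class, and multiplies the leading term of the symbol by its own principal symbol at $x=0$.
* If the symbol has integer order $d\ge0$, the distribution differs at $y\ne0$ from the inverse Fourier transform of the leading term by $O(|y|^{1-n-d})$.

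Let $X_j$ be the operators of Lemma 2.1 at $x_0$. Define $b(X)$ and $X^\alpha$ using any fixed order of the factors. Near $0$, the distribution $\Sigma\, b(X)(e\delta_0)$ has leading symbol $\sum_{\gamma\in\overline\Gamma}b(i\gamma^\top\xi)\gamma e$. The two facts give
$$|y_\nu|^{\,n-m+\deg b+|\alpha|}\ \mathfrak b_\nu\big(AX^\alpha,b(X)^\top\big)\longrightarrow\partial^\alpha h_b(\theta).$$
Rescaling rows and columns and passing to a limit cannot increase rank. So every finite matrix $\big(\partial^\alpha h_b(\theta)\big)_{\alpha,b}$ has rank at most $2N$.

Since $\mathbb R^n\setminus\{0\}$ is connected, analyticity implies that the restrictions of the $h_b$ to this set span a space of dimension at most $2N$. Non-zero functions of different homogeneities are independent. Hence there is $d_0$ such that $h_b$ is supported at the origin whenever $\deg b\ge d_0$. By linearity,
$$\Psi_b\text{ is a polynomial for every complex polynomial }b\text{ vanishing to order }d_0\text{ at }0. \tag{11}$$

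Take a real covector $\zeta'$ independent of $\zeta$. The rational function $t\mapsto\psi_1(\zeta+t\zeta')$ equals $1$ at $t=0$ and tends to zero at infinity. So it has a pole $t_0$, which is non-real by ellipticity. Put $\xi^0=\zeta+t_0\zeta'\ne0$. A real linear map fixing $\xi^0$ fixes $\zeta$, so $\gamma^\top\xi^0\ne\xi^0$ for $\gamma\ne1$.

Choose $b$ with $b(\xi^0)=1$ that vanishes to high order at $0$ and at the points $\gamma^\top\xi^0$, $\gamma\ne1$. Then $\Psi_b(\zeta+t\zeta')$ has a pole at $t_0$. This contradicts (11) and completes Step 3.

**Step 4: $r$ is constant.** Fix $x_0$ and a countable basis of neighbourhoods $O_j$ of $x_0$. The sets
$$\{f\in\mathcal U:r_f\le r(x_0)\text{ on }O_j\}$$
are closed in $\mathcal U$, and they cover $\mathcal U_{x_0}$ by Step 3. By Baire's theorem, one of them has an interior point. By analyticity of the Gram determinants along segments, that set is all of $\mathcal U$. Thus $r\le r(x_0)$ near $x_0$. Since $r$ is also lower semicontinuous and $M$ is connected, $r$ is constant.

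**Step 5: a global symmetry.** Let $u,v$ be as in (8). Put $\hat u_f=u_f/\|u_f\|$ and $\hat v_f=v_f/\|v_f\|$. By (10), $T_f=T_{\hat u_f,\hat v_f}$ is defined at every point. Choose a countable dense set $Y\subset M$ and, by Baire's theorem, a function $f^*\in\bigcap_{y\in Y}\mathcal U_y$.

Fix $x\in M$. Let $f(t)$, $0\le t\le1$, be the segment from an element of $\mathcal U_x$ to $f^*$. There is a connected open neighbourhood $O_x$ of $x$ on which $r_{f(t)}=r$ for all small $t$. For these $t$, Lemma 2.2 gives $T_{f(t)}|_{O_x}\in\mathcal A(O_x)$.

For $y\in Y$, choose $B_1,\dots,B_r$ so that the vectors $(B_i\hat u_{f^*})(y)$ are independent. Let $\mathsf U(t)$ and $\mathsf V(t)$ be the matrices with columns $(B_i\hat u_{f(t)})(y)$ and $(B_i\hat v_{f(t)})(y)$. Then
$$T_{f(t)}(y)=\mathsf V(\mathsf U^\top\mathsf U)^{-1}\mathsf U^\top$$
outside a finite set of $t$ that does not contain $1$. The right side is meromorphic in $t$.

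Let $y,y'\in Y\cap O_x$. For small $t$, the pair $(T_{f(t)}(y),T_{f(t)}(y'))$ lies in the linear space
$$\{(T(y),T(y')):T\in\mathcal A(O_x)\}.$$
By meromorphic continuation, it lies in this space at $t=1$ too. Fix $y$ and vary $y'$. By Lemma 2.1(b), there is a single $T^x\in\mathcal A(O_x)$ that agrees with $T_{f^*}$ on $Y\cap O_x$.

Since $Y$ is dense, the $T^x$ agree on overlaps. They define $T\in\mathcal A$ with $T\hat u_{f^*}=\hat v_{f^*}$. Applying $\Pi$, which commutes with $T$, shows that $Tu$ is a non-zero multiple of $v$. This proves (8). ∎

## 5. Proofs of Theorems 1 and 2

**Lemma 5.1.** *For a family $(A_z)$ as in Section 4, all eigenvalues are stable for a residual set of $z$.*

*Proof.* The number of distinct eigenvalues in $(-j,j)$ is lower semicontinuous and locally bounded in $z$. In any open set on which it is bounded, it is constant near a point where it is largest. So it is locally constant on a dense open set. On that set, all eigenvalues in $(-j,j)$ are stable. Intersect these sets over $j\in\mathbb N$. ∎

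*Proof of Theorem 1.* Irreducibility in (b) follows from Lemma 5.1 and Theorem 4.1.

For (a), let $\lambda\ne0$ be a stable eigenvalue, of multiplicity $d$, of the family $e^{-h}P$ at $h_0$. Put $L=P-\lambda e^{h_0}$. For small $f\in C^\infty_\Gamma$, let $\mu$ be any eigenvalue of $L+f$ near zero. Then $|\mu|\le\|f\|_\infty$, and
$$L+f-\mu=P-\lambda e^h,\qquad\text{where } e^h=e^{h_0}+(\mu-f)/\lambda.$$
The function $h$ is invariant and tends to $h_0$ in $C^\infty$ as $f\to0$. Since $\lambda$ is an eigenvalue of $e^{-h}P$, stability forces its multiplicity to be $d$. So $\mu$ has multiplicity $d$, and it is the only eigenvalue of $L+f$ near zero. By Theorem 4.1, $\ker L$ is irreducible. Lemma 5.1 now gives (a).

Finally, $\mathcal A_\Gamma$ is finite-dimensional and closed under transposition, so it is semisimple. Each minimal central projection has a non-zero range that is preserved by multiplication by invariant functions. That range is therefore infinite-dimensional. The projection acts non-trivially on infinitely many eigenspaces, so the corresponding irreducible module occurs infinitely often. ∎

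*Proof of Theorem 2.* By (1), the map $e^{af/2}\kappa$ identifies
$$\ker(P_{e^fg}-\lambda)\quad\text{with}\quad\ker\big(P_g-\lambda e^{(b-a)f/2}\big)$$
as $\mathcal A_\Gamma$-modules. So Theorem 1(a) gives the statement for a conformal class.

For the space of all invariant metrics, apply Lemma 5.1 to the family $(P_g)$. An eigenvalue that is stable in this family is stable under invariant conformal changes. If it is non-zero, the preceding proof shows that its eigenspace is irreducible. ∎

## 6. The corollaries and sharpness

**Lemma 6.1.** *Let $P_g$ be natural, with representation $\varrho$ on $\mathbb V$ and principal polynomial $p$. Every real endomorphism $T$ of $\mathbb V$ that commutes with all $p(\xi)$ commutes with $\varrho$.*

*Proof.* On Euclidean space, invariance under translations and covariance under dilations force the operator to equal $p(\partial)$. So the constant map $T$ is a symmetry. For this operator the construction in Lemma 2.1 gives $X_j=\partial_j$ exactly, so all local symmetries are locally constant.

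For $v\in\mathbb R^n$, consider the Möbius transformation
$$\Phi(x)=\frac{x-|x|^2v}{1-2v\cdot x+|v|^2|x|^2}$$
near $0$. The rotational part of $d\Phi_x$ is
$$R(x)=1+2(xv^\top-vx^\top)+O(|x|^2),$$
which we lift to $\mathrm{Spin}(n)$ if necessary. By naturality and (1), $\varrho(R(x))^{-1}T\varrho(R(x))$ is a local symmetry of $p(\partial)$. It is therefore constant. Differentiating at $0$ shows that $T$ commutes with $d\varrho(xv^\top-vx^\top)$ for all $x$ and $v$. These matrices span $\mathfrak{so}(n)$, and the group is connected. ∎

*Proof of Corollary 3.* A symmetry commutes with the principal symbol. By Lemmas 2.1(b) and 6.1, evaluation at a point embeds $\mathcal A$ in the real commutant of $\varrho$. In case (a) this gives $\mathcal A=\mathbb R$.

In case (b), the complex-linear symmetries are scalars by Schur's lemma. Every symmetry is the sum of a linear and an antilinear one. Suppose that there is a non-zero antilinear symmetry $J$. Then $J^\top J$ is a positive scalar, which we normalize to $1$. The scalar $J^2$ commutes with $J$, so it is real and equals $\pm1$. Every other antilinear symmetry is a complex multiple of $J$.

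Hence $\mathcal A$ is $\mathbb C$, or $M_2(\mathbb R)$ when $J^2=1$, or $\mathbb H$ when $J^2=-1$. The irreducible modules have complex dimensions $1$, $1$ and $2$ respectively. Apply Theorem 2. ∎

*Proof of Corollary 4.* Both operators are natural, elliptic and conformally covariant [C, §3]. For odd $n$, the representation is irreducible. For even $n$, it is a sum of two inequivalent irreducible representations, which the symbol interchanges. In both cases Lemma 6.1 shows that the complex-linear symmetries are scalars. So the classification in the preceding proof applies.

We use the standard antilinear structures on spinors [He, §2.2]. If $n\not\equiv1\pmod4$, there is an antilinear $J$ commuting with Clifford multiplication. It has $J^2=-1$ for $n\equiv2,3,4\pmod8$, and $J^2=1$ for $n\equiv0,6,7\pmod8$. It induces a symmetry of each operator.

If $n\equiv1\pmod4$, there is an invertible equivariant antilinear map that anticommutes with Clifford multiplication, and hence with the symbol. By Schur's lemma, every equivariant antilinear map is a multiple of it. Lemma 6.1 then excludes non-zero antilinear symmetries. ∎

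*Proof of Corollary 5.* Theorem 2 gives $3\Rightarrow2$, and $2\Rightarrow1$ is immediate. Suppose that 3 fails. By Theorem 2 and Lemma 5.1, some metric has a stable non-zero eigenvalue of multiplicity at least two over $\mathbb F$. This persists on an open set of metrics. For each of these metrics, the proof of Theorem 1(a) and (10) with $B=1$ show that the eigenspace is rigid. So 1 fails.

For the Dirac operator, the same argument applies in the space of all metrics, with the multiplicities of Corollary 4. ∎

*Proof of Corollary 6.* On a real line bundle, Lemma 2.1(b) gives $\mathcal A=\mathbb R$. So $\mathcal A_\Gamma$ is the image of the group algebra $\mathbb R[\Gamma]$. ∎

**Failure in dimension one.** On a circle of length $\ell$ with arclength $s$, consider the conformally covariant operator
$$P_g=\operatorname{diag}\Big(-i\frac d{ds},\,-2i\frac d{ds}\Big)$$
on $\mathbb C^2$-valued functions. Here $\mathcal A=\mathbb C\oplus\mathbb C$, whose irreducible modules have complex dimension one. However, the eigenvalues $4\pi j/\ell$, $j\in\mathbb Z$, have complex multiplicity two for every metric. So the hypothesis $n\ge2$ cannot be removed.
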